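\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\usepackage[a4paper, total={6in, 8in}]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\gr}{{\rm gr}}
\newcommand{\fil}{{\rm fil}}
\newcommand{\Spec}{{\rm Spec\,}}
\newcommand{\sC}{{\mathsf C}}
\newcommand{\sE}{{\mathsf E}}
\newcommand{\sF}{{\mathsf F}}
\newcommand{\sG}{{\mathsf G}}
\newcommand{\sL}{{\mathsf L}}
\newcommand{\sV}{{\mathsf V}}
\newcommand{\sRZ}{{\mathsf{RZ}}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\A}{{\mathbb A}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
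\newcommand{\M}{{\rm M}}
\newcommand{\W}{{\rm W}}
\newcommand{\van}{{\rm van}}
\newcommand{\prim}{{\rm prim}}
\newcommand{\per}{{{}^{\mathrm p}\!}}
\newcommand{\Kb}{{\overline K}}
\newcommand{\kb}{{\overline k}}
\newcommand{\m}{{\mathfrak m}}

\begin{document}

\title[Lefschetz pencils without the monodromy-weight conjecture]{Semistable Lefschetz pencils without the monodromy-weight conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Esnault and Kerz proved purity, semisimplicity and multiplicity one for the monodromy graded pieces of the nearby cycles of a Picard-Lefschetz sheaf, assuming the monodromy-weight conjecture in smaller dimensions. We prove multiplicity one with no hypothesis. We also prove semisimplicity, and purity of the vanishing part, in a range of degrees which is the whole range if no three components of the special fiber meet. In general the last two properties are equivalent, and semisimplicity in degree zero for pencils on squares already implies the monodromy-weight conjecture. Finally, we determine exactly when the cohomology of a semistable Lefschetz pencil is tame.
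\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $\sO$ be a henselian discrete valuation ring with finite residue field $k$ of characteristic $p$ and with fraction field $K$ of characteristic zero. The monodromy-weight conjecture \cite{Del70} predicts that on the $\ell$-adic cohomology of a smooth proper $K$-variety the monodromy filtration is a shift of the weight filtration. Its analog in equal characteristic is a theorem \cite{Del80}, \cite{Ito05a}. Over $K$ it is known in dimension at most two \cite{RZ82} and for special varieties. These include $p$-adically uniformized varieties \cite{Ito05b}, complete intersections in toric varieties \cite{Sch12}, hyper-K\"ahler varieties \cite{IZ26} and semistable schemes with liftable logarithmic special fiber \cite{Nkk26}. A local version is studied in \cite{HZ23}.

Esnault and Kerz \cite{EK} approach the conjecture through Lefschetz pencils on a semistable model. Their main theorem describes the degeneration of the Picard-Lefschetz sheaf of a pencil on a variety of dimension $n$, provided the conjecture is true in all dimensions less than $n$. It is therefore unconditional only for $n\le 3$. In this note we determine how much of it holds without this hypothesis, and we show that what is left is as hard as the conjecture itself.

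\subsection{Cohomology of semistable Lefschetz pencils}

Let $X$ be a projective, strictly semistable $\sO$-scheme with $n=\dim X_K\ge 1$. We say that $X$ has {\em depth} $r$ if the maximal number of irreducible components of $X_k$ through a point is $r+1$. Thus $r\le n$. Assume $p\ne 2$ and let $\phi\colon \tilde X\to \P^1_\sO$ be a semistable Lefschetz pencil \cite[Definition~5.3]{EK}. Set $\Lambda=\overline\Q_\ell$. The nearby cycles $\sL_k$ of the Picard-Lefschetz sheaf $\sL_K=\per R^0\phi_{K,*}\Lambda[n]$ form a perverse sheaf on $\P^1_k$ with a monodromy filtration $\fil^\M$. There is a canonical decomposition
\[
\sL_k=\sL_k^{\rm c}\oplus \sV_k .
\]
The first summand is constant with fiber $H^{n-1}(X_\Kb)$. The stalk of $\sV_k$ at a regular value of $\phi_k$ is the vanishing cohomology $H_\van(Y)=H^{n-1}(Y_\Kb)/H^{n-1}(X_\Kb)$ of a member $Y$ of the pencil. We call such a member {\em transversal}.

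\begin{thm}[see Theorem~\ref{thm:main}]\label{thm:A}
For any $a\in \Z$ the following properties hold.
\begin{itemize}
\item[(1)] The non-constant simple constituents of $\gr^\M_a\sL_k$ are pure of weight $n+a$, and over $\kb$ each of them has multiplicity one.
\item[(2)] If $|a|\ge r-1$, then $\gr^\M_a\sV_k$ is pure of weight $n+a$ and $\gr^\M_a\sL_k$ is geometrically semisimple. In particular this is true for all $a$, in any dimension, if no three components of $X_k$ meet.
\item[(3)] The sheaf $\gr^\M_a\sL_k$ is geometrically semisimple if and only if $\gr^\M_a\sV_k$ is pure of weight $n+a$. This holds if and only if $\gr^\M_aH_\van(Y)$ is pure of weight $n-1+a$ for one transversal member $Y$.
\end{itemize}
\end{thm}

Under the hypothesis of \cite[Theorem~1.2]{EK} the conjecture holds for $H^{n-1}(Y_\Kb)$, so Theorem~\ref{thm:A} contains that theorem. Purity of the constant summand $\sL_k^{\rm c}$ has nothing to do with the pencil, as it is the conjecture for $H^{n-1}(X_\Kb)$.

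\subsection{Semisimplicity and the monodromy-weight conjecture}

One would like to prove (2) for all $a$. We do not achieve this, and we do not prove the monodromy-weight conjecture. However, Theorem~\ref{thm:A} extends, apart from multiplicity one, to transversal pencils on products of semistable schemes, for any $p$. In this setting the two problems are the same.

\begin{thm}[see Theorem~\ref{thm:square} and Corollary~\ref{cor:equiv}]\label{thm:B}
If $\gr^\M_0\sL_k$ is geometrically semisimple for one transversal pencil in $|\sO(d,d)|$ on $X\times_\sO X$, then the primitive part of $H^n(X_\Kb)$ satisfies the monodromy-weight conjecture. The conjecture is equivalent to this semisimplicity for all $X$ and all $\sO$.
\end{thm}

The arithmetic Kashiwara conjecture \cite[Conjecture~9.7]{EK} has two parts: semisimplicity of the monodromy graded pieces, and a compatibility of the monodromy filtration with global cohomology. Both are known for geometric traits of equal characteristic \cite{Zur26}. In \cite{EK} the monodromy-weight conjecture is derived from the second part for $\P^1$. By Theorem~\ref{thm:B} the first part suffices as well.

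If $X$ has depth one, then $X\times_\sO X$ has depth two, and $a=0$ is the only degree not covered by (2). So the range in (2) cannot be enlarged by one step for products without proving the conjecture for all semistable schemes of depth one.

\subsection{Tameness}

For a critical point $x$ of $\phi_k$ let $m(x)+1$ be the number of irreducible components of $X_k$ through $x$. The cohomology of the fibers of $\phi_K$ is tame for $p>n+1$ by \cite[Theorem~1.3]{EK}, where the case of small $p$ is left as a question. The exact answer is as follows.

\begin{thm}[see Theorem~\ref{thm:tame} and Corollary~\ref{cor:tame}]\label{thm:C}
The following are equivalent for a semistable Lefschetz pencil.
\begin{itemize}
\item[(1)] For every critical point $x$ of $\phi_k$ we have $p\nmid m(x)+1$.
\item[(2)] For every closed point $t\in\P^1_K$ the action of $\mathrm{Gal}(\overline t/t)$ on $H^*(\phi^{-1}(\overline t))$ is tame.
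\item[(3)] Property $(2)$ holds over some finite extension of $K$.
\end{itemize}
For pencils of degree at least two they hold if and only if $p>r+1$.
\end{thm}

Property (3) is asserted for all $p\ne2$ in \cite[Theorem~10.6]{EK}. That statement thus needs the additional hypothesis (1), see Remark~\ref{rmk:gap}.

\subsection{Content}

Section~\ref{sec:rem} collects facts on monodromy and weights. In Section~\ref{sec:pencil} we work modulo constant sheaves, where direct image along a pencil becomes exact. The two inputs, constancy of the other perverse direct images and disjointness of the critical values of different strata, are taken from the proof of \cite[Theorem~9.4]{EK}. In Section~\ref{sec:main} we control the constant constituents of $\sV_k$, using that $\sV_k$ has no constant subobject or quotient.

Section~\ref{sec:square} proves Theorem~\ref{thm:B}. Passing to products in order to remove an error of one in the weights is Deligne's idea \cite{Del74}. The use of $N$-invariants in a tensor square goes back to \cite[1.8.4]{Del80} and to Gabber \cite[Section~5]{BB93}.

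Section~\ref{sec:tame} treats tameness and is independent of Sections~\ref{sec:rem}--\ref{sec:square}. As in \cite[Section~10]{EK} we apply Nakayama's theorem \cite{Nak98} after a blow-up. Our blow-up exhibits the Dwork family, whose monodromy in characteristic $p$ is studied in \cite{RLW07}.

\subsection*{Notation}
We fix a prime $\ell\ne p$ and a uniformizer $\pi$. Cohomology is taken over the algebraic closure of the base field, by default with coefficients in $\Lambda$. On both fibers we normalize the perversity so that $\Lambda[n]$ is perverse on a smooth variety of dimension $n$. Then the nearby cycle functor $R\Psi$ is t-exact. This differs from \cite{EK} by a shift over $K$ and gives the same $\sL_k$. In Sections~\ref{sec:rem}--\ref{sec:square} inertia acts unipotently on all nearby cycles. We fix a lift of Frobenius and view them as mixed perverse sheaves $\sF$ over $k$ with a nilpotent map $N\colon\sF\to\sF(-1)$, see \cite[Appendix~A]{EK}. We say that $\sF$ is {\em mw pure of weight $w$} if $\gr^\M_a\sF$ is pure of weight $w+a$ for all $a$. We freely replace $\sO$ by finite unramified extensions.

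\section{Reminder on monodromy and weights}\label{sec:rem}

\subsection{Blocks}

A {\em graded $N$-module} is a finite dimensional $\Lambda$-vector space $H=\bigoplus_w H_w$ with an endomorphism $N$ of degree $-2$. The cohomology of a mixed perverse sheaf with monodromy operator is one, with $H_w$ the sum of the generalized Frobenius eigenspaces of weight $w$. In this context we suppress the Tate twist in $N$.

Any graded $N$-module is a direct sum of {\em blocks}. A block of {\em center} $e$ and {\em width} $j$ has a basis $y,Ny,\ldots,N^jy$, where $y$ has weight $e+j$ and $N^{j+1}y=0$. It contributes a line of weight $e+a$ to $\gr^\M_aH$ for $a=j,j-2,\ldots,-j$. So $H$ is mw pure of weight $e$ if and only if all its centers equal $e$. The following lemma is checked on a single block.

\begin{lem}\label{lem:blocks}\mbox{}
\begin{itemize}
\item[(i)] All centers of $H$ are $\le e$ if and only if $N^j\colon H_{e+j}\to H_{e-j}$ is injective for all $j\ge0$. This property passes to submodules.
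\item[(ii)] All centers of $H$ are $\ge e$ if and only if these maps are surjective. This property passes to quotients.
\item[(iii)] If $H\cong H^\vee(-e)$, then the set of centers is symmetric about $e$.
\end{itemize}
\end{lem}

\subsection{Mixed perverse sheaves}

The monodromy filtration is built from kernels and images of powers of $N$ by sums and intersections \cite[Section~7.1]{EK}. Hence it commutes with exact functors. This applies to the functor $\gr^\W$ of the weight filtration, which is exact by \cite[5.3.5]{BBD}. Pure perverse sheaves are geometrically semisimple \cite[5.3.8]{BBD}.

We call a perverse sheaf on $\P^1$ {\em constant} if geometrically it is a sum of copies of $\Lambda[1]$. As $\P^1_\kb$ is simply connected, the constant sheaves form a Serre subcategory. They have $H^0=0$. A perverse sheaf without constant constituents has $H^{-1}=H^1=0$. A geometrically semisimple perverse sheaf is canonically the direct sum of a constant part and a part without constant constituents.

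For a mixed perverse sheaf $\sF$ on $\P^1_k$ the extension $\fil^\W_{w+1}\sF/\fil^\W_{w-1}\sF$ gives functorial boundary maps
\[
\delta_\sF\colon H^{-1}(\gr^\W_{w+1}\sF)\to H^0(\gr^\W_w\sF),\qquad
\delta'_\sF\colon H^{0}(\gr^\W_{w+1}\sF)\to H^1(\gr^\W_w\sF).
\]

\begin{lem}\label{lem:delta}\mbox{}
\begin{itemize}
\item[(i)] If $H^{-1}(\sF)=H^1(\sF)=0$, then $\delta_\sF$ is injective and $\delta'_\sF$ is surjective.
\item[(ii)] If $\sF$ is geometrically semisimple, then $\delta_\sF$ and $\delta'_\sF$ vanish.
\end{itemize}
\end{lem}

\begin{proof}
The two maps are the $d_1$-differentials of the spectral sequence of the weight filtration. The group $H^i(\gr^\W_w\sF)$ is pure of weight $w+i$ and vanishes for $|i|>1$. So the spectral sequence degenerates at $E_2$, the kernels of $\delta_\sF$ are the graded pieces of $H^{-1}(\sF)$, and the cokernels of $\delta'_\sF$ are those of $H^1(\sF)$. In (ii) the extensions split over $\kb$.
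\end{proof}

\section{Transversal pencils}\label{sec:pencil}

\subsection{Semistable products}

A {\em semistable product} is a scheme $X=X_1\times_\sO\cdots\times_\sO X_s$ with $X_i$ projective and strictly semistable. Its depth $r$ is the sum of the depths of the factors, and $n=\dim X_K$. The strata $Z$ of $X_\kb$ are the products of the usual connected strata of the factors. Their closures $\overline Z$ are smooth. \'Etale locally around a point of $Z$, the scheme $X$ is smooth over a product $B$ of schemes $\Spec\sO[x_0,\ldots,x_m]/(x_0\cdots x_m-\pi)$, and $Z$ is the fiber over the origin of $B_\kb$.

\begin{prop}\label{prop:rz}
Inertia acts unipotently on $\sRZ=R\Psi\Lambda[n]$. This sheaf is mw pure of weight $n$, and $\gr^\M_a\sRZ=0$ for $|a|>r$. Geometrically $\gr^\M_a\sRZ$ is a direct sum of sheaves $\Lambda_{\overline Z}[\dim Z]$. If $X$ is semistable, each stratum occurs at most once in $\gr^\M_a\sRZ$.
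\end{prop}

\begin{proof}
For semistable $X$ this is due to Rapoport--Zink and T.~Saito \cite{RZ82}, \cite{Sai03}, see \cite[Remark~8.5, Propositions~8.6--8.8]{EK}. For a product, $\sRZ$ is the external product of the corresponding sheaves on the factors \cite[4.7]{Ill94}, and $N$ is the sum of their monodromy operators. Its monodromy filtration is the product filtration, as in \cite[1.6.9]{Del80}.
\end{proof}

\subsection{Pencils}

Fix an embedding of $X$ into a projective space over $\sO$. Hypersurfaces of higher degree are treated as hyperplanes by means of a Veronese embedding.

\begin{defn}
A linear subspace over $\sO$ is {\em transversal} if its special fiber meets every $\overline Z$ transversally. A pencil of hyperplanes is {\em transversal} if its base $A$ is transversal and if, over an unramified extension, it has a transversal member.
\end{defn}

Semistable Lefschetz pencils are transversal. By Bertini's theorem, over an unramified extension transversal hyperplanes exist and each of them is a member of a transversal pencil.

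Fix a transversal pencil with blow-up $b\colon\tilde X=\mathrm{Bl}_{A\cap X}X\to X$ and pencil map $\phi\colon\tilde X\to\P^1_\sO$. Let $Y\subset X$ be a transversal member. By the fiberwise criterion of smoothness, local equations of $A$ make $X$ smooth over $B\times\A^2$ along $A$. Likewise a local equation of $Y$ makes $X$ smooth over $B\times\A^1$ along $Y$. So $\tilde X$ and $Y$ are again locally smooth over $B$, and smooth base change gives
\begin{equation}\label{eq:bc}
R\Psi_{\tilde X}\Lambda[n]=b^*\sRZ,\qquad R\Psi_Y\Lambda[n]=\sRZ|_{Y_k}.
\end{equation}

By the decomposition theorem the sheaf $\sL_K=\per R^0\phi_{K,*}\Lambda[n]$ is geometrically semisimple. Write $\sL_K=\sL_K^{\rm c}\oplus\sV_K$, where $\sL_K^{\rm c}$ is the constant part. By the global invariant cycle theorem and the Weak Lefschetz theorem its fiber is $H^{n-1}(X_\Kb)$. Applying $R\Psi$ we get
\[
\sL_k=\sL_k^{\rm c}\oplus\sV_k=\per R^0\phi_{k,*}\,b^*\sRZ .
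\]
The sheaf $\sV_k$ may have constant constituents although $\sV_K$ has none. Still, proper base change shows
\begin{equation}\label{eq:noinv}
H^{\pm1}(\P^1_\kb,\sV_k)=H^{\pm1}(\P^1_\Kb,\sV_K)=0.
\end{equation}

Let $\tilde Z=b^{-1}(\overline Z)$, which is the blow-up of $\overline Z$ along $A\cap\overline Z$. All maps $\tilde Z\to\P^1_\kb$ are smooth near the point $t$ corresponding to $Y_\kb$. So all subquotients of the sheaves $\per R^i\phi_{k,*}b^*\sRZ$ are lisse near $t$, and \eqref{eq:bc} gives an isomorphism compatible with Frobenius and $N$
\begin{equation}\label{eq:stalk}
(\sV_k)_t\cong H_\van(Y)[1],\qquad H_\van(Y)=H^{n-1}(Y_\Kb)/H^{n-1}(X_\Kb).
\end{equation}

\subsection{Direct images modulo constant sheaves}

\begin{prop}\label{prop:modconst}
In the quotient of the category of mixed perverse sheaves on $\P^1_k$ by the constant ones we have
\[
\gr^\M_a\sL_k\cong\per R^0\phi_{k,*}\,b^*\gr^\M_a\sRZ .
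\]
\end{prop}

\begin{proof}
We first check that $\per R^i\phi_*\Lambda_{\tilde Z}[\dim Z]$ is constant for $i\ne0$. The pencil map $\phi^\circ\colon\overline Z\setminus A\to\P^1_\kb$ is affine, so $\per R^i\phi^\circ_!\Lambda[\dim Z]=0$ for $i<0$ by Artin's theorem \cite[4.1.2]{BBD}. The exceptional divisor of $\tilde Z$ is $(A\cap\overline Z)\times\P^1$. Hence for $i<0$ our sheaf embeds into a constant one. The case $i>0$ follows by duality.

Consider the mixed perverse sheaves $\sG$ on $X_k$ whose geometric constituents are of the form $\Lambda_{\overline Z}[\dim Z]$. By d\'evissage $b^*\sG$ is perverse and $\per R^i\phi_{k,*}b^*\sG$ is constant for $i\ne0$. The long exact sequence then shows that $\sG\mapsto\per R^0\phi_{k,*}b^*\sG$ is an exact functor to the quotient category. So it commutes with the monodromy filtration, as does the quotient functor.
\end{proof}

\section{The monodromy graded pieces}\label{sec:main}

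\subsection{Main cohomological theorem}

\begin{thm}\label{thm:main}
Let $X$ be a semistable product of relative dimension $n\ge1$ and depth $r$. Let $\phi$ be a transversal pencil, $Y$ a transversal member and $a\in\Z$.
\begin{itemize}
\item[(i)] The non-constant constituents of $\gr^\M_a\sL_k$ are pure of weight $n+a$, and there are none for $|a|>r$. If $\phi$ is a semistable Lefschetz pencil, they have multiplicity one over $\kb$.
\item[(ii)] The constant constituents of $\gr^\M_a\sV_k$ have weight $n+a-1$, $n+a$ or $n+a+1$. If $|a|\ge r-1$, then $\gr^\M_a\sV_k$ is pure of weight $n+a$.
\item[(iii)] The following are equivalent:
\begin{itemize}
\item[(a)] $\gr^\M_a\sL_k$ is geometrically semisimple;
\item[(b)] $\gr^\M_a\sV_k$ is pure of weight $n+a$;
\item[(c)] $\gr^\M_aH_\van(Y)$ is pure of weight $n-1+a$.
\end{itemize}
\end{itemize}
\end{thm}

\begin{cor}\label{cor:depthone}
Let $X$ be projective and semistable of depth at most one, and let $Y$ be a transversal hypersurface section. Then $H_\van(Y)$ is mw pure of weight $n-1$. If $X_K$ satisfies the monodromy-weight conjecture, then so does $Y_K$.
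\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:depthone}]
Put $Y$ into a transversal pencil and apply (ii) and (iii). By the Lefschetz theorems $H^*(Y_\Kb)$ is the direct sum of $H_\van(Y)$ and of Tate twists of cohomology groups of $X_\Kb$.
\end{proof}

As $Y$ is again semistable of depth at most one, the corollary extends to successive transversal sections.

\subsection{Proof of Theorem~\ref{thm:main}}\mbox{}

\smallskip
{\em Part (i).} By Proposition~\ref{prop:rz} and Deligne's purity theorem, the sheaf $\per R^0\phi_{k,*}b^*\gr^\M_a\sRZ$ is pure of weight $n+a$, and it is zero for $|a|>r$. By Proposition~\ref{prop:modconst} it has the same non-constant constituents as $\gr^\M_a\sL_k$, with the same multiplicities.

For a semistable Lefschetz pencil it is geometrically a direct sum of sheaves $\per R^0\phi_*\Lambda_{\tilde Z}[\dim Z]$ for pairwise distinct strata $Z$. The non-constant part of each of them is multiplicity free by classical Picard-Lefschetz theory \cite[Theorem~6.1(iii)]{EK}. A non-constant simple summand is not lisse at some point, which is the image of a critical point lying in $Z$. As each geometric fiber contains at most one critical point, different strata contribute different summands.

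\smallskip
{\em Part (ii).} Write $\sV=\sV_k$ and $\gr^\W_w\sV=\sC_w\oplus\sE_w$, where $\sC_w$ is the constant part. The operator $N$ respects this decomposition. Since $\gr^\W$ commutes with $\fil^\M$, part (i) says that $\sE_w=0$ for $|w-n|>r$ and that the monodromy filtration of $\bigoplus_w\sE_w$ is given by $\bigoplus_{w\le n+a}\sE_w$. In particular $N^j\colon\sE_{n+j}\to\sE_{n-j}(-j)$ is an isomorphism for $j\ge0$. Consider the graded $N$-modules $\Gamma$ and $\Pi$ with
\[
\Gamma_w=H^{-1}(\sC_{w+1}),\qquad \Pi_w=H^0(\sE_w).
\]
Thus $\sC_{w+1}$ is the constant sheaf $\Gamma_w[1]$. The module $\Pi$ is mw pure of weight $n$, and its weights lie in $[n-r,n+r]$.

By \eqref{eq:noinv} and Lemma~\ref{lem:delta} we have morphisms of graded $N$-modules
\[
\delta_\sV\colon\Gamma\hookrightarrow\Pi,\qquad \delta'_\sV\colon\Pi(1)\twoheadrightarrow\Gamma .
\]
Here we used $H^1(\sC_{w+1})=\Gamma_w(-1)$. By Lemma~\ref{lem:blocks} the centers of $\Gamma$ are at most $n$ and at least $n-2$. Moreover the weights of $\Gamma$ lie in $[n-r,n+r-2]$.

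A block of $\Gamma$ of center $n-1+\epsilon$ and width $j$ contributes constant constituents of weight $n+a+\epsilon$ to $\gr^\M_a\sV$, and only for $|a|\le j$. This gives the first assertion. If $\epsilon=1$, the top weight of the block is $n+j\le n+r-2$. If $\epsilon=-1$, its bottom weight is $n-2-j\ge n-r$. In both cases $j\le r-2$, which gives the second assertion.

\smallskip
{\em Part (iii).} The stalk functor at $t$ is exact on subquotients of $\sV$ and faithful on constant sheaves. So (b) and (c) are equivalent by \eqref{eq:stalk} and (i). Property (b) implies (a), because the other summand $\gr^\M_a\sL_k^{\rm c}$ is constant.

Assume (a) and set $\sG=\gr^\M_a\sV$. Then $\delta_\sG=\delta'_\sG=0$ by Lemma~\ref{lem:delta}. By (i) and (ii) it suffices to show that the constant sheaves $\gr^\W_{n+a\pm1}\sG$ vanish.

Set $\sF=\fil^\M_a\sV$ and consider the maps $\sG\leftarrow\sF\to\sV$. By (i) both induce isomorphisms on the non-constant part of $\gr^\W_{n+a}$, hence on $H^0(\gr^\W_{n+a})$. On $H^{-1}(\gr^\W_{n+a+1})$ the map $\sF\to\sV$ is injective. The map $\sF\to\sG$ is bijective there, since $\fil^\M_{a-1}\sV$ has weights $\le n+a$ by (i) and (ii). Therefore
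\[
\delta_\sG\colon H^{-1}(\gr^\W_{n+a+1}\sG)\to H^0(\gr^\W_{n+a}\sG)
\]
is a restriction of the injective map $\delta_\sV$. As it is zero, $\gr^\W_{n+a+1}\sG=0$.

Next set $\sF'=\sV/\fil^\M_{a-1}\sV$ and consider $\sG\to\sF'\leftarrow\sV$. Again both maps induce isomorphisms on $H^0(\gr^\W_{n+a})$. On $H^1(\gr^\W_{n+a-1})$ the second map is surjective. The first one is bijective there, since $\sV/\fil^\M_a\sV$ has weights $\ge n+a$. So the surjectivity of $\delta'_\sV$ implies that of
\[
\delta'_\sG\colon H^0(\gr^\W_{n+a}\sG)\to H^1(\gr^\W_{n+a-1}\sG).
\]
Hence $\gr^\W_{n+a-1}\sG=0$. \qed

\section{Pencils on squares}\label{sec:square}

\subsection{Semisimplicity implies the conjecture}

Let $X$ be projective and semistable of relative dimension $n\ge1$, with very ample line bundle $\sO(1)$. Let $H_\prim\subset H^n(X_\Kb)$ be the kernel of the Lefschetz operator, and set $X^2=X\times_\sO X$.

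\begin{thm}\label{thm:square}
Assume that for some $d\ge1$ there is a transversal pencil in $|\sO(d,d)|$ on $X^2$ for which $\gr^\M_0\sL_k$ is geometrically semisimple. Then $H_\prim$ is mw pure of weight $n$.
\end{thm}

\begin{cor}\label{cor:equiv}
The following are equivalent, where $\sO$ ranges over all our base rings with residue characteristic $p$.
\begin{itemize}
\item[(i)] The monodromy-weight conjecture holds.
\item[(ii)] For all $X$ and all transversal pencils on $X^2$ the sheaf $\gr^\M_0\sL_k$ is geometrically semisimple.
\end{itemize}
In particular, part {\rm (i)} of \cite[Conjecture~9.7]{EK} for $\P^1$ implies the monodromy-weight conjecture.
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
Theorem~\ref{thm:main}(iii) shows that (i) implies (ii). For the converse, de Jong's theorem \cite[Theorem~6.5]{dJ96} reduces us to projective semistable $X$. We use induction on $n$. For $i<n$ the group $H^i(X_\Kb)$ is a direct summand of the cohomology of a transversal hyperplane section, which is semistable. The Hard Lefschetz theorem leaves only $H_\prim$, and Theorem~\ref{thm:square} applies.

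The cited conjecture predicts semisimplicity of $\gr^\M_a$ of the nearby cycles of any geometrically semisimple arithmetic perverse sheaf. The sheaf $\sL_K$ is one, as it descends to a finitely generated field.
\end{proof}

\subsection{An invariant tensor}

\begin{lem}\label{lem:tensor}
Let $0\to V\to E\to H\to0$ be an exact sequence of graded $N$-modules. Assume that all centers of $E$ are $\le n$, that $V\cong V^\vee(1-n)$ and that $H\cong H^\vee(-n)$. If $H$ is not mw pure of weight $n$, there is a non-zero $\omega\in E\otimes E$ of weight $2n$ which satisfies $N\omega=0$ and maps to zero in $H\otimes H$.
\end{lem}

\begin{proof}
For $y$ of weight $n+j$ with $j\ge0$ set
\[
\theta_j(y)=\sum_{i=0}^j(-1)^iN^iy\otimes N^{j-i}y ,
\]
and set $\theta_{-1}=0$. This tensor has weight $2n$. Telescoping shows that $N\theta_j(y)=0$ if $N^{j+1}y=0$.

If $V$ has a block of center $n$ and width $j$, with generator $y$, we take $\omega=\theta_j(y)$. Otherwise all centers of $V$ are $\le n-1$, so $V$ is mw pure of weight $n-1$ by Lemma~\ref{lem:blocks}. We assume this from now on.

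By self-duality $H$ has a center larger than $n$. So there are $j\ge1$ and $0\ne h\in H_{n+j}$ with $N^jh=0$. Lift $h$ to $y\in E_{n+j}$. Then $N^jy\in V$. The maps
\[
N^{j+1}\colon V_{n+j}\to V_{n-j-2},\qquad N^{j-1}\colon V_{n+j-2}\to V_{n-j}
\]
are bijective. Using the first one we change the lift so that $N^{j+1}y=0$. Using the second one we write $N^jy=N^{j-1}x$ with $x\in V_{n+j-2}$. Then $z=Ny-x$ lifts $Nh$ and satisfies $N^{j-1}z=0$. So
\[
\omega=\theta_j(y)+\theta_{j-2}(z)
\]
is killed by $N$. Its image in $H\otimes H$ is $\theta_j(h)+\theta_{j-2}(Nh)$, which vanishes because $N^jh=0$. Its component in $E_{n+j}\otimes E_{n-j}$ is $y\otimes N^jy$. This is non-zero by Lemma~\ref{lem:blocks}(i).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:square}}

We shall use Artin's theorem in the following form. For a perverse sheaf $\sF$ on an affine variety $U$ we have $H^i(U,\sF)=0$ for $i>0$ and $H^i_c(U,\sF)=0$ for $i<0$. In particular $H^0_c(U,-)$ is left exact.

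Choose a transversal hyperplane section $Y\subset X$. Set $U=X_k\setminus Y_k$ and $E=H^0_c(U,\sRZ)$. By \eqref{eq:bc} and the Weak Lefschetz theorem there is an exact sequence
\begin{equation}\label{eq:Hc}
0\to H_\van(Y)\to E\to H_\prim\to0 .
\end{equation}
Its outer terms are self-dual by the Hard Lefschetz theorem. By left exactness the kernel of $N^j$ on $E$ is $H^0_c(U,\ker N^j)$. The sheaf $\ker N^j\subset\fil^\M_{j-1}\sRZ$ has weights $\le n+j-1$, hence so does this group. By Lemma~\ref{lem:blocks} all centers of $E$ are $\le n$.

Suppose that $H_\prim$ is not mw pure, and let $\omega$ be as in Lemma~\ref{lem:tensor}. Set $\sRZ^2=\sRZ\boxtimes\sRZ$, the nearby cycle sheaf of $X^2$. Let $\sG\subset\sRZ^2$ be the kernel of $N$. It has weights $\le 2n$. By the K\"unneth formula and left exactness we have
\[
\omega\in H^0_c(U\times U,\sG)\subset H^0_c(U\times U,\sRZ^2)=E\otimes E .
\]
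Let $\overline\omega$ be its image in $H^0(X^2_k,\sG)$. It has three properties.
\begin{itemize}
\item[(I)] $\overline\omega\ne0$. Indeed, let $D$ be the complement of $U\times U$. The kernel of $H^0_c(U\times U,\sG)\to H^0(X_k^2,\sG)$ is a quotient of $H^{-1}(D,\sG|_D)$, which has weights $\le2n-1$.
\item[(II)] $\overline\omega$ maps to zero in $H^0(X^2_k,\sRZ^2)=H^{2n}(X^2_\Kb)$, because $\omega$ maps to zero in $H_\prim\otimes H_\prim$.
\item[(III)] $\overline\omega$ is killed by $c_1(\sO(d,d))$, because this line bundle is trivial on $U\times U$.
\end{itemize}

Let $Y'\subset X^2$ be a transversal member of the given pencil and set $U'=X^2_k\setminus Y'_k$. Multiplication by $c_1(\sO(d,d))$ factors as
\[
H^0(X^2_k,\sG)\to H^0(Y'_k,\sG|_{Y'_k})\to H^2_{Y'_k}(X^2_k,\sG)(1)\to H^2(X^2_k,\sG)(1).
\]
The second arrow is bijective. This follows by d\'evissage from purity for the smooth pairs $(\overline Z,Y'_\kb\cap\overline Z)$, as the geometric constituents of $\sG$ are sheaves $\Lambda_{\overline Z}[\dim Z]$. The third arrow is injective, since $H^1(U',\sG)=0$. So by (III) the class $\overline\omega$ restricts to zero on $Y'_k$. It lifts to an element of weight $2n$
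\[
\omega'\in H^0_c(U',\sG)\subset H^0_c(U',\sRZ^2).
\]
We have $N\omega'=0$, and $\omega'\ne0$ by (I). By (II) and the sequence \eqref{eq:Hc} for $(X^2,Y')$ it lies in $H_\van(Y')$.

Thus $H_\van(Y')$ has a block with bottom weight $2n$. Its centers are $\le2n$ by Theorem~\ref{thm:main} and \eqref{eq:stalk}, so this block has width zero. Hence $\gr^\M_0H_\van(Y')$ is not pure of weight $2n-1$. This contradicts Theorem~\ref{thm:main}(iii). \qed

\section{Tameness of the cohomology of the fibers}\label{sec:tame}

\subsection{The criterion}

In this section $p\ne2$ and $\phi$ is a semistable Lefschetz pencil on a projective semistable scheme $X$ of depth $r$.

\begin{thm}\label{thm:tame}\mbox{}
\begin{itemize}
\item[(i)] If $p\nmid m(x)+1$ for all critical points $x$ of $\phi_k$, then $H^*(\phi^{-1}(\overline t))$ is tame for all closed points $t\in\P^1_K$.
\item[(ii)] If $p\mid m(x)+1$ for some critical point $x$, then over every finite extension of $K$ there is a closed point $t$ of $\P^1$, which is a regular value, such that $H^{n-1}(\phi^{-1}(\overline t))$ is not tame.
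\end{itemize}
\end{thm}

\begin{cor}\label{cor:tame}
The hypothesis of {\rm (i)} holds if $p>r+1$. For a pencil of hypersurfaces of degree at least two the converse is true.
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:tame}]
The first assertion is clear. If $p\le r+1$, some stratum $Z$ lies on exactly $p$ components. In degree at least two the dual variety of $\overline Z$ is a hypersurface \cite[Expos\'e~XVII]{SGA7.2}, so $\phi|_{\overline Z}$ has a critical point. By the definition of a stratified Morse function \cite[Definition~3.3]{EK} this point lies in $Z$.
\end{proof}

\subsection{The local model}

Let $\sO'$ be the strict henselization of the valuation ring of a finite extension of $K$. Let $\m'$ be its maximal ideal and $P$ the wild inertia group of its fraction field. Tame extensions of $\sO'$ do not change $P$, and we make them freely. As $P$ is a pro-$p$ group, nearby cycles and cohomology groups split functorially into their $P$-invariants and a complement, the {\em wild part}. They are tame if the wild part is zero.

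\begin{lem}\label{lem:toric}
Let $c,\lambda\in\sO'\setminus\{0\}$, $\alpha\ge1$ and $\beta\ge0$. The nearby cycles $R\Psi\Lambda$ are tame on any scheme which is \'etale locally smooth over
\[
\Spec\sO'[e,f,w_1,\ldots,w_\alpha]/(ef-\lambda,\ w_1\cdots w_\alpha-cf^\beta)
\]
or over $\Spec\sO'[w_1,\ldots,w_\alpha]/(w_1\cdots w_\alpha-c)$.
\end{lem}

\begin{proof}
Up to a factor $\mathbb G_m$, the second scheme is the case $\lambda=1$, $\beta=0$ of the first. By smooth base change it suffices to treat the first scheme itself. After rescaling $e$ and $w_1$, both $\lambda$ and $c$ are powers of a uniformizer $q$. The scheme is then $\Spec\sO'\otimes_{\Z[q]}\Z[Q]$, where the monoid $Q$ has generators $q,e,f,w_i$ and the two given relations. The group $Q^{\rm gp}$ is free on $q,f,w_2,\ldots,w_\alpha$. Replacing $Q$ by the saturation of its image in $Q^{\rm gp}$ gives a finite morphism which is an isomorphism on generic fibers. Its source is log smooth over $\sO'$, with trivial log structure on the generic fiber. Its nearby cycles are tame by \cite[Theorem~0.1]{Nak98}, and we conclude by proper base change.
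\end{proof}

Let $t\in\P^1(\sO')$ and $Y=\phi^{-1}(t)$. We use the semistable Morse lemma \cite[Proposition~4.3]{EK}. At a non-critical closed point, $Y$ is \'etale locally smooth over a scheme $X_0\cdots X_m=\pi$, so its nearby cycles are tame there. The special fiber of $Y$ contains at most one critical point $x$. At $x$ the scheme $Y$ is \'etale locally given by
\begin{equation}\label{eq:morse}
X_0\cdots X_m=u\pi,\qquad X_0+\cdots+X_m+X_{m+1}^2+\cdots+X_n^2=\tau .
\end{equation}
Here $m=m(x)$, the unit $u=u(X_0,\ldots,X_m)$ does not depend on $t$, and $\tau\in\m'$ is the value at $t$ of an \'etale coordinate $T$ on $\P^1$. Every $\tau\in\m'$ comes from some $t$. Changing $\pi$ by a unit we arrange $u(0)=1$.

Assume that $\sO'$ contains an element $\varpi$ with $\varpi^{2(m+1)}=\pi$. Consider the $\sO'$-scheme $S$ with coordinates $x_0,\ldots,x_m,z_{m+1},\ldots,z_n$ and the function $F$ on it given by
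\[
S\colon\ x_0\cdots x_m=u(\varpi^2x_0,\ldots,\varpi^2x_m),\qquad
F=\sum_{i\le m}x_i+\sum_{i>m}z_i^2 .
\]
It is defined and smooth in an \'etale neighborhood of its special fiber, which is given by $x_0\cdots x_m=1$. The critical points of the reduction $\overline F$ are
\[
\xi_\zeta=(\zeta,\ldots,\zeta,0,\ldots,0),\qquad\zeta\in\mu_{m+1}(\kb),
\]
with critical values $(m+1)\zeta$. Up to a unit, the Hessian at $\xi_\zeta$ is the discriminant $m+1$ of the form $\sum a_i^2$ on the hyperplane $\sum_{i=0}^m a_i=0$.

\begin{prop}\label{prop:local}
If $|\tau|>|\varpi|^2$, then $H^*(Y_\Kb)$ is tame. If $\tau=\varpi^2s$ with $s\in\sO'$, then its wild part is the direct sum of the wild parts of the stalks of $R\Psi\Lambda$ on $F^{-1}(s)$ at those points $\xi_\zeta$ which lie on $F^{-1}(s)$.
\end{prop}

\begin{proof}
By proper base change the wild part of $H^*(Y_\Kb)$ is that of $(R\Psi_Y\Lambda)_x$. Set $\lambda=\sqrt\tau$ in the first case and $\lambda=\varpi$ in the second. Set $c=(\varpi/\lambda)^{m+1}$ and $s=\tau/\lambda^2$. In the first case $s=1$ and $c\in\m'$, in the second case $c=1$.

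Substitute $X_i=y_i^2$ for $i\le m$ and $X_i=y_i$ for $i>m$. Let $v$ be the square root of $u$ with $v(0)=1$. The equations
\[
y_0\cdots y_m=v\varpi^{m+1},\qquad y_0^2+\cdots+y_n^2=\tau
\]
define a finite covering $Y^\natural$ of an \'etale neighborhood of $x$ in $Y$, with a single point $o$ over $x$. On generic fibers it is a torsor under the group $G$ of sign changes of $y_0,\ldots,y_m$ with product $1$.

Blow up the ambient space along the ideal $(\lambda,y_0,\ldots,y_n)$. On every chart we write $y_i=ew_i$ and $\lambda=ef$. On the {\em main chart} $f=1$, and on the $j$-th chart $w_j=1$. The equations
\begin{equation}\label{eq:blow}
w_0\cdots w_m=vcf^{m+1},\qquad w_0^2+\cdots+w_n^2=sf^2
\end{equation}
glue to a closed subscheme $Y'$ of the blow-up. The map $Y'\to Y^\natural$ is proper, $G$-equivariant and an isomorphism on generic fibers. So, with $Y'_o$ the fiber over $o$,
\begin{equation}\label{eq:inv}
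(R\Psi_Y\Lambda)_x=R\Gamma(Y'_o,R\Psi_{Y'}\Lambda)^G .
\end{equation}
Let $\xi\in Y'_o$ be a closed point.

\smallskip
{\em 1st case: $cf$ vanishes at $\xi$.} If $\xi$ is in the main chart, then $s=1$ and $\sum_iw_i(\xi)^2=1$. If not, it is in a $j$-th chart with $f(\xi)=0$, and $\sum_{i\ne j}w_i(\xi)^2=-1$. Either way one of the free coordinates $w_l$ of the chart is non-zero at $\xi$. The set $I=\{i\le m\mid w_i(\xi)=0\}$ is not empty. Choose $i_0\in I$ and replace
\[
w_{i_0}\ \text{ by }\ v^{-1}w_{i_0}\prod_{i\le m,\ i\notin I}w_i,\qquad
w_l\ \text{ by }\ \sum_iw_i^2-sf^2 .
\]
At $\xi$ the differential of the first function is a unit times $dw_{i_0}$, and that of the second one involves $dw_l$ with coefficient $2w_l(\xi)\ne0$. So this is an \'etale change of coordinates, relative to $\sO'$ on the main chart and to $\sO'[e,f]/(ef-\lambda)$ on the other charts. In the new coordinates \eqref{eq:blow} reads $\prod_{i\in I}w_i=cf^{m+1}$, $w_l=0$. By Lemma~\ref{lem:toric} the nearby cycles are tame at $\xi$.

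\smallskip
{\em 2nd case: $c=1$ and $\xi$ is in the main chart.} Here $w_0,\ldots,w_m$ are units and $G$ acts freely. The functions $x_i=w_i^2$ for $i\le m$ and $z_i=w_i$ for $i>m$ identify the quotient with $F^{-1}(s)\subset S$. This scheme is smooth over $\sO'$ away from the points $\xi_\zeta$.

\smallskip
Thus the wild part of $R\Psi_{Y'}\Lambda$ on $Y'_o$ is zero if $c\in\m'$. If $c=1$, it is supported on the free $G$-orbits over the points $\xi_\zeta$. We conclude by \eqref{eq:inv}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tame}}\mbox{}

\smallskip
{\em Part (i).} Let $\sO'$ correspond to the residue field of $t$. We may assume that $Y$ passes through a critical point $x$. As $p\nmid2(m+1)$, adjoining $\varpi$ is a tame extension. Moreover the points $\xi_\zeta$ are non-degenerate quadratic singularities. Inertia acts on the vanishing cycles of such a singularity through a character of order at most two \cite[Expos\'e~XV, 2.2]{SGA7.2}. So Proposition~\ref{prop:local} gives tameness.

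\smallskip
{\em Part (ii).} We may enlarge the given extension of $K$, so we assume $\varpi\in\sO'$. Let $d>1$ be the largest power of $p$ dividing $m+1$. Note that $n\ge m\ge2$.

Consider the point $\xi_1\in S$ and the function $\rho=x_0-1$. As $p\nmid m$, the restriction of $\overline F$ to $\rho=0$ has a non-degenerate critical point at $\xi_1$. By the Morse lemma with parameters there are \'etale coordinates $\rho,y_1,\ldots,y_{n-1}$ on $S$ at $\xi_1$ with
\[
F=g(\rho)+y_1^2+\cdots+y_{n-1}^2 ,
\]
where $g$ is the restriction of $F$ to the critical locus relative to $\rho$. Modulo $\m'$ this locus is given by $x_1=\cdots=x_m=w$, $x_0=w^{-m}$, $z_i=0$, and $w-1$ is a local parameter on it. Since $m=-1$ in $\kb$, we get
\[
\overline g=w^{-m}+mw=w\,(w^{-(m+1)}-1),
\]
which vanishes to order exactly $d$ at $w=1$.

Choose a uniformizer $\pi'$ of $\sO'$, set $s=g(0)+\pi'$, and let $t$ correspond to $\tau=\varpi^2s$. For all but finitely many $\pi'$ the point $t$ is a regular value of $\phi_K$. By Weierstra\ss\ preparation $s-g(\rho)$ is a unit times an Eisenstein polynomial $h(\rho)$ of degree $d$. The unit is a square. So $F^{-1}(s)$ at $\xi_1$ is \'etale locally isomorphic to
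\begin{equation}\label{eq:wild}
y_1^2+\cdots+y_{n-1}^2=h(\rho)
\end{equation}
at the origin. As $p\mid d$, the group $P$ permutes the roots of $h$ non-trivially. We show that the nearby cycles of \eqref{eq:wild} at the origin are not tame.

Homogenize $h$ to a binary form $\tilde h$ of even degree $d+1$, which has a simple zero at $\infty$. Let $\mathcal Q\to\P^1_{\sO'}$ be the quadric bundle $y_1^2+\cdots+y_{n-1}^2=\tilde h\,y_0^2$. It is proper over $\sO'$, and smooth except at the origin of the special fiber. It therefore suffices to show that $H^*(\mathcal Q_\Kb)$ is not tame. We compute its Euler characteristic as a virtual representation of $P$, modulo trivial representations, from the cohomology of the fibers \cite[Expos\'e~XII, 3]{SGA7.2}.

If $n$ is odd, the smooth fibers have the cohomology of $\P^{n-2}$, and each singular fiber has one more class, of even degree. So the Euler characteristic is the permutation representation on the roots of $h$, which is not trivial.

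If $n$ is even, the singular fibers have the cohomology of $\P^{n-2}$. The primitive cohomology of the smooth fibers is the rank one local system of the double covering $C\colon y^2=\tilde h$. So the Euler characteristic is $-H^1(C_\Kb)$. The $2$-torsion of the Jacobian of $C$ is the even weight subspace of $\mathbb F_2^d$, with the permutation action on the roots of $h$. As $d\ge3$, the group $P$ acts non-trivially on it, hence on the $2$-adic Tate module. The character of inertia on the Tate module is independent of $\ell\ne p$ \cite[Expos\'e~IX, 4.3]{SGA7.1}. So $P$ acts non-trivially on $H^1(C_\Kb)$.

By Proposition~\ref{prop:local} the cohomology of $Y_\Kb$ is not tame. In degrees other than $n-1$ it consists of Tate twists of cohomology groups of $X_\Kb$, which are tame. So $H^{n-1}(Y_\Kb)$ is not tame, and the closed point underlying $t$ has the required property. \qed

\begin{ex}
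Let $p=3$, $n=m=2$ and $u=1$. Then $F^{-1}(s)$ is an open part of the elliptic curve $y^2+sxy+y=x^3$. If $s$ is a uniformizer of $\sO'$ and $3\in\m'^2$, the $2$-division polynomial $4x^3+(sx+1)^2$ is an Eisenstein polynomial in $x+1$. So the $2$-torsion is wildly ramified, however large $\sO'$ is.
\end{ex}

\begin{rmk}\label{rmk:gap}
In the proof of \cite[Claim~10.8]{EK} the coordinate $T$ of the Morse lemma is treated as a uniformizer along every exceptional divisor of a model of $\P^1$. This omits the region $|T|\le|\pi|^{1/(m+1)}$, where by Proposition~\ref{prop:local} all wild ramification occurs. The statement of \cite[Theorem~1.3]{EK} is not affected. It is a special case of Theorem~\ref{thm:tame}(i), whose proof does not use that claim.
\end{rmk}

\end{document}
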